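# Decompositions of unstable Adams spectral sequences for co-H-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavutnitskiy and Wu proved that a natural coalgebra decomposition of the tensor algebra splits the lower $p$-central series tower of a suspension up to weak equivalence. We obtain such a splitting for every connected co-H-space, as an isomorphism, and simultaneously for the $p$-local lower central series and its reductions modulo powers of $p$. After a circle is wedged on, the existence of the splitting maps characterizes co-H-spaces among simply connected $p$-local spaces. We also split the Bousfield–Kan spectral sequence of a simply connected co-H-space, and more generally its unstable Adams spectral sequence based on any $p$-local ring spectrum.

## 1 Introduction

The homotopy groups of a loop space can be studied by filtering it or by decomposing it into a product. Filtering Kan's loop group $GY$ by its lower central series gives the spectral sequence of Curtis [Cu], and the lower $p$-central series gives the unstable Adams spectral sequence of [6A, Re]. Cosimplicial resolutions give other unstable Adams spectral sequences, based on a ring [BK] or on a ring spectrum [BCM, BT, Bo].

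Functorial product decompositions come from the tensor algebra functor $T$ over $\mathbb Z/p$. Selick and Wu [SW1, SW2] showed that a natural coalgebra decomposition $T\cong A\otimes B$ induces a $p$-local homotopy decomposition of $\Omega\Sigma X$. Selick, Theriault and Wu [STW] extended this to looped co-H-spaces. Pavutnitskiy and Wu [PW] connected the two methods for suspensions. Their main theorem says that the lower $p$-central series tower of Milnor's construction $F[X]$ is weakly equivalent to a product of two towers, whose fibres are the primitives of $A$ and of $B$.

The aim of this paper is to extend that theorem to more spaces and more spectral sequences. We prove it for every connected co-H-space, without coassociativity or finiteness assumptions, and with an isomorphism of towers in place of a weak equivalence (Theorem 4.1 and Corollary 4.2). The same isomorphism splits the $p$-local lower central series tower and all its reductions modulo $p^a$. It follows that, in Curtis's integral spectral sequence of a simply connected co-H-space, a differential from column $m$ to column $n$ vanishes unless $n/m$ is a prime power (Corollary 4.3).

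There are two converses. Every natural product decomposition of the mod $p$ tower of $F[X]$ comes from a decomposition of $T$ (Theorem 4.4). A simply connected $p$-local space $Y$ is a co-H-space if and only if the minimal Selick–Wu idempotent is realized on the completed group ring of $G(Y\vee S^1)$ (Theorem 5.3).

Finally, we split the unstable Adams spectral sequence of a simply connected co-H-space based on any $p$-local ring spectrum, compatibly with the splitting of its homotopy groups (Theorem 6.3). This covers the Bousfield–Kan and unstable Adams–Novikov spectral sequences. The closest earlier results in that setting are the Hilton–Milnor theorems of Goerss [Go1] and Stelzer [St]. For filtered Hilton–Milnor splittings in the lower central setting, see Mor [Mo].

As in [PW], coalgebra maps are realized by products of James–Hopf maps and commutators, following Cohen [Co]. As in [STW], they are carried to a co-H-space $Y$ along a section of $\Sigma\Omega Y\to Y$. We then correct these maps to strict, natural idempotents. Strictness lets us apply the decomposition to diagrams, and in particular to a cosimplicial group which models the cobar construction of $Y$.

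Section 2 extends natural maps from free monoids to completed free groups. Section 3 constructs the idempotents, and Section 4 decomposes the towers. Section 5 contains the characterization of co-H-spaces, and Section 6 treats cosimplicial resolutions.

## 2 James–Hopf map for the completed Milnor construction

Fix a prime $p$, and put $R=\mathbb Z_{(p)}$ and $\mathbf k=\mathbb Z/p$. Spaces are pointed simplicial sets, taken reduced when Kan's functor $G$ is applied. We write $J[X]\subset F[X]$ for the reduced free monoid and free group on a pointed set $X$. The tensor algebra $T=\bigoplus T_n$ has primitive generators, $L_n\subset T_n$ is the $n$-th Lie power, and $P$ denotes primitives.

Let $G$ be a free group, $V=R\otimes G_{ab}$, and $I\subset R[G]$ the augmentation ideal. Put $\Lambda G=\varprojlim R[G]/I^n$, and keep the notation $I^n$ for the induced filtration. By Magnus's theorem, a basis $\{x\}$ of $G$ identifies $\Lambda G$ with $\prod_nT_n(V)$, in the variables $x-1$. Moreover $\operatorname{gr}\Lambda G=T(V)$ naturally, as Hopf algebras. Let $\hat G\subset\Lambda G$ be the group of group-like elements, and let $\hat\gamma_n=\hat G\cap(1+I^n)$. The following is standard.

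**Lemma 2.1.** *The map $g\mapsto g-1$ identifies $\hat\gamma_n/\hat\gamma_{n+1}$ with $L_n(V)$. Hence $\hat G/\hat\gamma_n=(G/\gamma_n)_{(p)}$, and $\hat G$ is the limit of these groups.*

*Proof.* The leading term of $g-1$ is primitive. The primitives of $T_n(V)$ are $L_n(V)$, since this holds rationally and $L_n(V)$ is an $R$-module summand. Conversely, $\hat G$ is closed under the powers $g^a=\sum_j\binom aj(g-1)^j$ for $a\in R$, and products of powers of commutators realize all of $L_n(V)$. So $G/\gamma_n\to\hat G/\hat\gamma_n$ localizes each layer of a central series. Finally, $\hat G$ is closed in $\Lambda G$. ∎

We use two facts about a connected free simplicial group $G$. The connectivity of $\gamma_nG$ tends to infinity [Cu], so $G\to\hat G$ is a $p$-localization. Also $I^n\subset R[G]$ is $(n-1)$-connected, by the Künneth spectral sequence [Qu, II.6] for $I^n=I\otimes_{R[G]}I^{n-1}$.

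**Definition 2.2.** For $S=R$ or $S=\mathbb Z/p^a$, let $\Gamma_n(G;S)$ be the image of $\hat G$ in $S[G]/I^{n+1}$. The kernel of $\Gamma_n\to\Gamma_{n-1}$ is central and has the form $1+L_n(G;S)$, with $L_n(G;S)\subset S\otimes T_n(V)$.

Thus $\Gamma(G;R)$ is the $p$-local lower central series tower. The group $\Gamma_n(G;\mathbb Z/p^a)$ has $p$-power exponent, so $G$ maps onto it, with kernel the dimension subgroup modulo $p^a$. In particular, by Zassenhaus's theorem, $\Gamma(G;\mathbf k)$ is the lower $p$-central series tower, and $L_n(G;\mathbf k)=P_nT(\mathbf k\otimes V)$ is the restricted Lie power.

**Definition 2.3.** A linear map $\varphi:\Lambda G\to\Lambda H$ is *admissible* if $\varphi(1)=1$, $\varphi(G)\subset\hat H$, and $\varphi(I^n)\subset I^n$ for all $n$.

Since $G$ spans a dense submodule, an admissible map is a coalgebra map. It restricts to a map $\hat G\to\hat H$, which determines it. Homomorphisms induce admissible maps. Admissible maps are closed under composition, pointwise product (convolution) and pointwise inverse, and $\operatorname{gr}$ respects these operations. They are also closed under limits of sequences which stabilize modulo each $\hat\gamma_n$.

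An admissible map acts on all the towers. For $g\in\Gamma_n(G;S)$ and $c\in L_n(G;S)$, the product $g(1+c)$ equals $g+c$. Linearity gives
$$\varphi(g+c)=\varphi(g)+(\operatorname{gr}\varphi)c. \tag{1}$$

**Lemma 2.4.** *A natural transformation $\theta:J[X]\to\hat F[X^{\wedge m}]$ of functors on pointed sets extends uniquely to a continuous coalgebra map $\Lambda F[X]\to\Lambda F[X^{\wedge m}]$. The extension sends $I^n$ into $I^{\lceil n/m\rceil}$. If $m=1$, it is admissible, and $\operatorname{gr}_n\theta$ is given by an element of $R\Sigma_n$.*

*Proof.* The monoid ring $R[J[X]]$ is the free algebra on the elements $\xi=x-1$, and is dense in $\Lambda F[X]$. Extend $\theta$ linearly to it. Naturality gives $\theta(1)=1$.

Take $X=\{*,x_1,\dots,x_n\}$. Each retraction $x_i\mapsto *$ kills $\xi_1\cdots\xi_n$, and hence kills $\theta(\xi_1\cdots\xi_n)$. So every monomial of this series involves all $n$ letters, and has length at least $n/m$. If $m=1$, its monomials of length $n$ are permutations of $\xi_1\cdots\xi_n$. Naturality carries these conclusions to all monomials and all $X$. Thus $\theta$ extends continuously, and it is a coalgebra map because it is one on $J[X]$. ∎

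In particular, the James–Hopf map
$$H_m(x_1\cdots x_N)=\prod_{i_1<\dots<i_m}x_{i_1}\wedge\dots\wedge x_{i_m},$$
with factors in lexicographic order, extends to $H_m:\hat F[X]\to\hat F[X^{\wedge m}]$. The linear term of $H_m(g)$ is the term of degree $m$ of $g$, since this holds on $J[X]$. These are the completed forms of the properties of $H_m$ proved by Fox calculus in [PW].

## 3 Idempotents for groups with a coretraction

By a *natural coalgebra map* over $S=R$ or $\mathbf k$ we mean a sequence $f=(f_n)$, with $f_n\in S\Sigma_n$ and $f_0=1$, which acts as a coalgebra map on $T(V)$ for every free $S$-module $V$. Every natural coalgebra endomorphism of $T$ over $\mathbf k$ has this form [SW1].

Let $\mathfrak L_n\subset S\Sigma_n$ consist of the maps sending $x_1\cdots x_n$ to a Lie element. If $f$ and $f'$ agree below weight $n$, then $f_n-f'_n$ has primitive values. Multilinear primitives are Lie elements, so
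$$f_n-f_n'\in\mathfrak L_n. \tag{2}$$
The next lemma is the realization argument of [SW1, PW], with coefficients in $R$.

**Lemma 3.1.** *Let $f$ be a natural coalgebra map over $R$.*

1. *For $\lambda\in\mathfrak L_n$, some natural coalgebra map agrees with $f$ below weight $n$ and equals $f_n+\lambda$ in weight $n$.*
2. *There is a natural admissible self-map $\theta$ of $\hat F[X]$ with $\operatorname{gr}\theta=f$.*

*Proof.* Write $\lambda(x_1\cdots x_n)=\sum_\sigma a_\sigma[x_{\sigma1},\dots,x_{\sigma n}]$. Let $c_\lambda(x_1,\dots,x_n)$ be the corresponding product of powers of group commutators, in a fixed order. Put
$$\theta_\lambda(x_1\cdots x_N)=\prod_{i_1<\dots<i_n}c_\lambda(x_{i_1},\dots,x_{i_n}),$$
in lexicographic order. This is natural on $J[X]$, so it extends by Lemma 2.4. Modulo $I^{n+1}$ we have $\theta_\lambda(g)=1+\lambda(g_n)$, where $g_n$ is the term of degree $n$ of $g$. Convolution with $\operatorname{gr}\theta_\lambda$ therefore proves the first assertion.

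For the second, start from the constant map. By (2), we can correct one weight at a time by multiplying by a map $\theta_\lambda$. The product converges. ∎

**Lemma 3.2.** *Every idempotent natural coalgebra map $e$ over $\mathbf k$ lifts to an idempotent natural coalgebra map $\tilde e$ over $R$.*

*Proof.* (Compare [SW2].) Suppose that $f$ is a natural coalgebra map over $R$ which is an idempotent lift of $e$ below weight $n$. By (2) and Lemma 3.1, we may assume that $f_n$ lifts $e_n$.

Regard $R\Sigma_n$ as the ring of equivariant endomorphisms of the multilinear part $M$ of $T_n(R^n)$. Then $f_n$ preserves the submodule $\operatorname{Lie}(n)$. By (2) applied to $f^2$ and $f$, it induces an idempotent $q$ on $M/\operatorname{Lie}(n)$. By Lemma 3.1, it suffices to find an idempotent of $R\Sigma_n$ which is congruent to $f_n$ modulo $p$, preserves $\operatorname{Lie}(n)$, and induces $q$.

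Over $\mathbb Z_p$ such an idempotent is $h=\lim_Nf_n^{p^N}$. Choose an equivariant splitting $M\cong\operatorname{Lie}(n)\oplus M/\operatorname{Lie}(n)$ over $\mathbb Q$. Let $U$ be the algebraic group of equivariant automorphisms preserving $\operatorname{Lie}(n)$ and inducing the identity on the quotient. If $h_0$ is the block diagonal part of $h$, then $hh_0+(1-h)(1-h_0)\in U(\mathbb Q_p)$ conjugates $h_0$ to $h$.

The rational endomorphism ring of $\operatorname{Lie}(n)$ is a product of matrix algebras over $\mathbb Q$. Hence the first block of $h_0$ is conjugate to a rational idempotent. Thus $h=uh_1u^{-1}$, with $h_1$ a rational idempotent and $u\in U(\mathbb Q_p)$.

Since $U$ is open in an affine space over $\mathbb Q$, we can approximate $u$ by some $u'\in U(\mathbb Q)$. For a close enough approximation, $u'h_1u'^{-1}$ lies in $R\Sigma_n$ and is congruent to $h$ modulo $p$. This completes the induction. ∎

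**Definition 3.3.** A *coretraction* of a free group $G$ is a homomorphism $s:G\to F[G]$ which is a section of the evaluation $\mathrm{ev}:F[G]\to G$. Morphisms of pairs $(G,s)$ are homomorphisms commuting with the coretractions. An *operation* is an admissible self-map of $\hat G$ which is natural in $(G,s)$.

The group $F[X]$ has a canonical coretraction, induced by $X\to F[X]$. Free products inherit coretractions, and are the coproducts in this category.

**Lemma 3.4.** *If $Y$ is a connected co-H-space, then $GY$ has a simplicial coretraction.*

*Proof.* Under Kan's equivalence, $\mathrm{ev}:F[GY]\to GY$ represents $\Sigma\Omega Y\to Y$. This map has a homotopy section [Ga]. Since $\mathrm{ev}$ is surjective, it is a fibration, and $GY$ is cofibrant. Lifting the homotopy gives a strict section. ∎

**Theorem 3.5.** *For every idempotent natural coalgebra map $e$ over $R$, there is an operation $\varepsilon$ with $\varepsilon\circ\varepsilon=\varepsilon$ and $\operatorname{gr}\varepsilon=e$.*

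*Proof.* Take $\theta$ with $\operatorname{gr}\theta=e$ from Lemma 3.1, and put $\varphi=\mathrm{ev}\circ\theta\circ s$. This is an operation. Since $e$ commutes with the maps induced by homomorphisms, $\operatorname{gr}\varphi=e$.

Put $\delta(g)=\varphi(g)^{-1}\varphi(\varphi g)$, and suppose that $\delta$ always takes values in $\hat\gamma_n$. This holds for $n=1$. Since $e^2=e$, the map $\operatorname{gr}\delta$ is the unit for convolution. Therefore
$$\varphi'(g)=\varphi(g)\,\delta(g)\,\delta(\varphi g)^{-2}$$
is an operation with $\operatorname{gr}\varphi'=e$, and it agrees with $\varphi$ modulo $\hat\gamma_n$.

Work in $\Gamma_n(G;R)$, and write $\varphi\varphi g=\varphi g+d(g)$ with $d(g)\in L_n(V)$. By (1), $d(g+c)=d(g)$ for $c\in L_n(V)$. Computing $\varphi\varphi\varphi g$ in two ways gives $d(\varphi g)=e\,d(g)$. Hence $\varphi'g=\varphi g+(1-2e)d(g)$, and
$$\varphi'\varphi'g=\varphi g+d(g)+e(1-2e)d(g)+(1-2e)e\,d(g)=\varphi'g.$$
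So $\varphi'$ is idempotent modulo $\hat\gamma_{n+1}$. Iterate this correction and let $\varepsilon$ be the limit. ∎

## 4 Functorial decomposition of lower central series spectral sequences

Let $T\cong\bigotimes_iA_i$ be a natural coalgebra decomposition over $\mathbf k$. We allow countably many factors, provided that only finitely many are nonzero in each positive weight. Let $e_i$ be the idempotent of $A_i$. Choose a lift $\tilde e_i$ by Lemma 3.2 and an idempotent operation $\varepsilon_i$ by Theorem 3.5. Put
$$\mathcal A_i(G)=\varepsilon_i\hat G,\qquad \mathcal A_{i,n}(G;S)=\varepsilon_i\Gamma_n(G;S).$$

**Theorem 4.1.** *Let $G$ be a free group with a coretraction, and let $S=R$ or $\mathbb Z/p^a$. The map $g\mapsto(\varepsilon_ig)_i$ gives natural bijections*
$$\hat G\cong\prod_i\mathcal A_i(G),\qquad\Gamma_n(G;S)\cong\prod_i\mathcal A_{i,n}(G;S),$$
*compatible with changes of $n$ and $S$. The map $\mathcal A_{i,n}\to\mathcal A_{i,n-1}$ is a principal bundle with group $\tilde e_iL_n(G;S)$. For $S=\mathbf k$, this group is $P_nA_i(\mathbf k\otimes V)$.*

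*Proof.* The set $\mathcal A_{i,n}$ is the fixed set of $\varepsilon_i$. It maps onto $\mathcal A_{i,n-1}$, as we see by lifting an element and applying $\varepsilon_i$. If $g$ is fixed, then by (1) the element $g+c$ is fixed exactly when $\tilde e_ic=c$. This gives the principal bundles. Since $PT=\bigoplus PA_i$, with projections $e_i$, their groups for $S=\mathbf k$ are as stated.

An idempotent of $R\Sigma_n$ which vanishes modulo $p$ is zero. So, for fixed $n$, almost all the sets $\mathcal A_{i,n}$ are points.

The subspace $\mathbf k\otimes L_n(V)\subset P_nT$ is stable under every $e_i$, so it is the direct sum of its images under them. By Nakayama's lemma,
$$(\tilde e_i):L_n(V)\longrightarrow\bigoplus_i\tilde e_iL_n(V)$$
is an isomorphism for $V$ of finite rank. The general case follows by taking colimits. By (1), the map $\Gamma_n(G;R)\to\prod_i\mathcal A_{i,n}(G;R)$ is a map of principal bundles which is an isomorphism on structure groups. It is therefore bijective, by induction on $n$. Passing to the limit gives the decomposition of $\hat G$.

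For $S=\mathbb Z/p^a$, surjectivity follows from the case $S=R$. For injectivity, consider the ordered pointwise product $u=\prod_i\varepsilon_i$. Modulo $p$, the coalgebra map $\operatorname{gr}u$ is the identity on primitives, so it is injective. Thus each $\operatorname{gr}_nu$ is a unit in $\mathbf k\Sigma_n$, and hence in $R\Sigma_n$. It follows that $u$ is an automorphism of $S[G]/I^{n+1}$. Since $u(g)$ is determined by the elements $\varepsilon_ig$, these determine $g$. ∎

Apply the theorem in each simplicial degree, using Lemma 3.4.

**Corollary 4.2.** *For a connected co-H-space $Y$, the tower $\Gamma(GY;S)$ is isomorphic to the product of the towers of principal fibrations $\{\mathcal A_{i,n}(GY;S)\}_n$. Its spectral sequence splits accordingly, and the $i$-th summand has*
$$E^1_{n,t}=\pi_t\big(\tilde e_iL_n(GY;S)\big).$$
*For $Y=\Sigma X$ and $GY=F[X]$, the decomposition is natural in $X$.*

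Taking $Y=\Sigma X$ and $S=\mathbf k$ recovers the main theorem of [PW].

**Corollary 4.3.** *Let $Y$ be a simply connected co-H-space. In the spectral sequence of $\Gamma(GY;R)$ or $\Gamma(GY;\mathbf k)$, a differential from column $m$ to column $n$ vanishes unless $n/m$ is a power of $p$. In the integral lower central series spectral sequence, it vanishes unless $n/m$ is a power of some prime $q$, and then its image is a $q$-primary torsion group.*

*Proof.* Li, Lei and Wu [LLW, §4] give a natural coalgebra decomposition $T\cong\bigotimes_{p\nmid l}C^l$, in which $PC^l$ consists of all primitives of weights $lp^j$, $j\ge0$. Apply Corollary 4.2 to it. For the integral statement, localize the exact couple at each prime. ∎

For suspensions, the mod $p$ case of this corollary already follows from [PW] and [LLW].

**Theorem 4.4.** *Let $\Gamma(F[X];\mathbf k)\cong\mathcal B_1(X)\times\dots\times\mathcal B_m(X)$ be an isomorphism of towers of pointed sets, natural in the pointed set $X$. There is a natural coalgebra decomposition $T\cong\bigotimes A_i$ such that each $\mathcal B_i(X)$ is naturally isomorphic to $\{\mathcal A_{i,n}(F[X];\mathbf k)\}_n$.*

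*Proof.* Let $\beta_i$ be the projection onto the $i$-th factor, regarded as a self-map of the tower. The proof of Lemma 2.4 works over $\mathbf k$, and $J[X]$ maps onto every level of the tower. So $\beta_i$ extends to a filtered coalgebra map. The natural coalgebra maps $e_i=\operatorname{gr}\beta_i$ are idempotent, and $e_ie_j$ is trivial for $i\ne j$.

Put $A_i=e_iT$. On the fibres of the tower, the given isomorphism says that $PT=\bigoplus PA_i$. Consider the map $T\to\bigotimes A_i$ with components $e_i$, and the multiplication $\bigotimes A_i\to T$. Both are coalgebra maps which are injective on primitives, so both are injective. Counting dimensions in each weight for finite-dimensional $V$ shows that they are isomorphisms. The idempotents belonging to the first isomorphism are the $e_i$.

Finally, $\varepsilon_i$ maps $\mathcal B_i$ to the $i$-th tower of Theorem 4.1. By (1), this is a map of towers of principal bundles which is the identity on the groups $P_nA_i$. Hence it is an isomorphism. ∎

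## 5 Characterization of co-H-spaces

We say that an idempotent natural coalgebra map $e$ over $\mathbf k$ is *realized on $Y$* if $\Lambda GY$ has a simplicial admissible self-map whose associated graded is an idempotent natural coalgebra map lifting $e$.

Selick and Wu [SW1] constructed a natural coalgebra decomposition $T\cong A^{\min}\otimes B^{\max}$ with $T_1\subset A^{\min}$, and with $L_n\subset B^{\max}$ whenever $n$ is not a power of $p$. Let $e^{\min}$ be the idempotent of $A^{\min}$.

**Lemma 5.1.** *An idempotent lift $\tilde e$ of $e^{\min}$ vanishes on $L_n$ when $n$ is not a power of $p$. If $q$ is a power of $p$, it fixes $\operatorname{ad}(x)^{q-1}y$ for all $x,y\in V$.*

*Proof.* The first assertion holds modulo $p$, so it follows from idempotence and Nakayama's lemma.

For the second, write $\tilde e(x^n)=c_nx^n$. Compatibility with comultiplication gives $nc_n=nc_1c_{n-1}$, and $c_1=1$, so all $c_n=1$. Thus $\tilde e$ fixes $(x+y)^q$ and its component linear in $y$. Modulo $p$, that component is $\operatorname{ad}(x)^{q-1}y$. This element spans its multidegree in the free Lie algebra on $x,y$. So $\tilde e$ multiplies it by an idempotent of $R$ congruent to $1$, which must be $1$. ∎

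Let $Y$ be simply connected, and put $G=GY$ and $G'=G(Y\vee S^1)=G*\langle t\rangle$. Write $\Lambda=\Lambda G$, $\Lambda'=\Lambda G'$ and $\tau=t-1$. Let $\pi:\Lambda'\to\Lambda$ be the projection sending $t$ to $1$.

The ring $\Lambda'$ is the product of its components of degree $k\ge0$ in $\tau$. The $k$-th component consists of series in the elements $a_0\tau a_1\cdots\tau a_k$, and is a copy of $\Lambda^{\hat\otimes(k+1)}$. We use instead the coordinates
$$g_1\otimes\dots\otimes g_k\otimes g\longmapsto(g_1\tau g_1^{-1})\cdots(g_k\tau g_k^{-1})\,g. \tag{3}$$
This change of coordinates and its inverse are built from diagonals, products and inversions, so they preserve the filtration.

Let $\rho_k:\Lambda'\to\Lambda^{\hat\otimes k}$ be the $k$-th component followed by the augmentation on the last factor. It lowers the filtration by at most $k$, and $\rho_k(zg)=\rho_k(z)$ for $g\in\hat G$.

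**Lemma 5.2.** *Let $K=\ker(\pi:\hat G'\to\hat G)$. The homomorphism $\iota:\hat F[G_+]\to K$ sending the generator $g$ to $gtg^{-1}$ is a weak equivalence.*

*Proof.* Let $\psi$ be the comultiplication. In the coordinates (3), the map $(1\otimes\pi)\psi$ is comultiplication on the last factor. For $w\in K$ we have $(1\otimes\pi)\psi(w)=w\otimes1$, and therefore $w=\sum_k\rho_k(w)\otimes1$.

Let $K^k$ consist of the $w\in K$ for which $w-1$ has order at least $k$ in $\tau$. This is a complete filtration, and $\rho_k$ embeds $K^k/K^{k+1}$ in $\Lambda^{\hat\otimes k}$. The elements $g\tau g^{-1}$ are primitive modulo terms of higher degree in $\tau$. So, as in Lemma 2.1, the image lies in $\varprojlim_nL_k(\Lambda/I^n)$.

The image is all of this limit. Indeed, with $[a,b]=aba^{-1}b^{-1}$, the commutator $[g_1,[\dots,[g_n,t]]]$ lies in $K\cap\hat\gamma_{n+1}$, and $\rho_1$ sends it to $(g_1-1)\cdots(g_n-1)$. An element of the limit is a series of $k$-fold brackets of such monomials, with finitely many terms in each total weight. The corresponding product of powers of group commutators converges to a preimage in $K^k$.

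On the $k$-th layers, $\iota$ is therefore the natural map
$$L_k(R[G])\longrightarrow\varprojlim_nL_k(R[G]/I^n).$$
The connectivity of $R[G]\to R[G]/I^n$ tends to infinity. The same holds after applying $L_k$, because a highly connected map of degreewise free simplicial modules is, up to homotopy equivalence, an isomorphism in low degrees. So the displayed map is a weak equivalence. Induction on $k$ and passage to the limit finish the proof. ∎

**Theorem 5.3.** *For a simply connected $p$-local space $Y$, the following are equivalent.*

1. *$Y$ is a co-H-space.*
2. *Every idempotent natural coalgebra map over $\mathbf k$ is realized on $Y\vee S^1$.*
3. *The idempotent $e^{\min}$ is realized on $Y\vee S^1$.*

*Proof.* The first condition implies the second by Section 3, and the second implies the third. Suppose that $\varphi:\Lambda'\to\Lambda'$ realizes $e^{\min}$. We shall use it to split $Y$ off the suspension $W=(\Sigma G)_{(p)}$.

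*Step 1: an endomorphism of $I\subset\Lambda$.* For $j\ge1$, define a continuous linear map $\omega_j:\Lambda\to\Lambda'$ by
$$\omega_j(g)=\operatorname{ad}(\tau)^{j-1}(g\tau g^{-1}).$$
Since $gzg^{-1}-z=\big((g-1)z-z(g-1)\big)g^{-1}$, it raises the filtration by $j$. Its associated graded is
$$v_1\cdots v_n\longmapsto\operatorname{ad}(\tau)^{j-1}\operatorname{ad}(v_1)\cdots\operatorname{ad}(v_n)\tau\in L_{n+j}.$$

Let $\mu_j:\Lambda'\to\Lambda$ be $\rho_j$ followed by the augmentation on the first $j-1$ factors. Expanding $\operatorname{ad}(\tau)^{j-1}$ shows that $\mu_j\omega_j$ is the identity on $I$. The map
$$a_j=\mu_j\,\varphi\,\omega_j:I\to I$$
is simplicial, linear and filtered. By Lemma 5.1, $\operatorname{gr}_na_j=0$ unless $n+j$ is a power of $p$, and $\operatorname{gr}_1a_j=1$ if $j+1$ is a power of $p$.

The numbers $n+p-1$ and $n+p^2-1$ are both powers of $p$ only for $n=1$. So $a=a_{p-1}a_{p^2-1}$ has as its associated graded the projection onto $T_1$. Thus $b=1-a$ maps $I$ into $I^2$ and, by completeness, restricts to an automorphism of $I^2$. Consequently
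$$I=\ker b\oplus I^2,\qquad\ker b\cong I/I^2. \tag{4}$$

*Step 2: realization on $W$.* We have $\tilde H_{*+1}(W)=\pi_*I$, since completion does not change these groups. We claim that each $a_j$ is induced by a self-map of $W$.

Write $\omega_j(g)=\sum_\nu n_\nu w_\nu(g,t)$, a finite integral combination of fixed group words. For each $\nu$, consider the simplicial map
$$G\to K,\qquad g\mapsto z\,\pi(z)^{-1},\quad z=\varphi(w_\nu(g,t)).$$
By Lemma 5.2 it lifts up to homotopy to $\hat F[G_+]$. Compose the lift with $H_j$, and then with the map induced by the last projection $(G^j)_+\to G$. This gives $\sigma_\nu:G\to\hat F[G]\simeq\Omega W$.

The linear term of $H_j$ is the term of degree $j$, which $\iota$ carries to $\rho_j$. Hence the linear term of $\sigma_\nu$, regarded as a map $G\to\Lambda/R\cong I$, is homotopic to $g\mapsto\mu_j\varphi(w_\nu(g,t))$.

Make $\sigma_\nu$ pointed by multiplying by $\sigma_\nu(1)^{-1}$. The linear term $\hat F[G]\to R[G]/R$ is the looped Hurewicz map. So the adjoint $W\to W$ induces on homology the map given by $g-1\mapsto\mu_j\varphi(w_\nu(g,t)-w_\nu(1,t))$ modulo $R$. Summing these adjoints with coefficients $n_\nu$ proves the claim.

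*Step 3: the splitting.* It follows that $b$ is induced by a self-map of $W$. Let $W'$ be its telescope. By (4), the map $W\to W'$ induces on homology the projection onto $\pi_*I^2$. The evaluation $W\to Y$ induces $\pi_*I\to\pi_*(I/I^2)$. Therefore
$$W\to W\vee W\to Y\vee W'$$
is a homology isomorphism of simply connected $p$-local spaces. So $Y$ is a homotopy retract of a suspension, and hence a co-H-space. ∎

**Remark.** The proof uses the circle to shift weights. We do not know whether $Y\vee S^1$ can be replaced by $Y$.

## 6 Decomposition of the Bousfield–Kan spectral sequence

Let $\mathbf E$ be a $p$-local ring spectrum. A map of cosimplicial pointed spaces is an *$\mathbf E$-equivalence* if, for every $\mathbf E$-module spectrum $N$, it induces in $N$-cohomology a weak equivalence of simplicial abelian groups.

Bousfield [Bo, Theorem 3.3, 4.9 and §§5–6] shows that these are the weak equivalences of a simplicial model category, with cotensor $\hom(K,Z^\bullet)^n=\hom(K_n,Z^n)$. The total space of a fibrant replacement of $Z^\bullet$ and its homotopy spectral sequence $E_r(Z^\bullet)$, $r\ge2$, are invariant under $\mathbf E$-equivalences. For a constant object $Y$, they are the completion $Y^\wedge_{\mathbf E}$ and the unstable Adams spectral sequence $E_r(Y)$. The Bousfield–Kan spectral sequence is the case $\mathbf E=H\mathbb Z/p$.

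Let $\operatorname{Cob}^\bullet Y=\hom_*(S^1,Y)$ be the geometric cobar construction. It has $\operatorname{Cob}^nY=Y^{\times n}$. An operator $\alpha:[n]\to[m]$ puts the $i$-th coordinate in all positions $l$ with $\alpha(i-1)<l\le\alpha(i)$, and the base point in the unused positions.

**Lemma 6.1.** *Finite products preserve $\mathbf E$-equivalences, so $E_r$ preserves finite products. Moreover*
$$E_r^{s+1,t}(\operatorname{Cob}^\bullet Y)\cong E_r^{s,t}(Y)\qquad(r\ge2,\ t-s\ge2),$$
*compatibly with differentials, and the total space of a fibrant replacement of $\operatorname{Cob}^\bullet Y$ is $\Omega Y^\wedge_{\mathbf E}$.*

*Proof.* For a space $X$, the $N$-cohomology of $Z^\bullet\times X$ is the cohomology of $Z^\bullet$ with coefficients in the function spectrum $N^{X_+}$, which is again an $\mathbf E$-module. So products with $X$ preserve $\mathbf E$-equivalences. The first assertion follows by taking diagonals of bisimplicial abelian groups.

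Let $Y\to Y^\bullet$ be a fibrant replacement. The same diagonal argument shows that $\operatorname{Cob}^\bullet Y\to\hom_*(S^1,Y^\bullet)$ is an $\mathbf E$-equivalence. Its target is fibrant and has total space $\Omega\operatorname{Tot}Y^\bullet$ [Bo, Lemma 2.12].

Under this identification, the inclusions $S^1\times\operatorname{sk}_s\Delta^n\subset\operatorname{sk}_{s+1}(S^1\times\Delta^n)$ give a map of towers
$$\operatorname{Tot}_{s+1}\hom_*(S^1,Y^\bullet)\to\Omega\operatorname{Tot}_sY^\bullet.$$
On $E_1$-terms it is the signed sum over the simplices of a prism, that is, the dual shuffle map. By the Eilenberg–Zilber theorem it is an isomorphism on $E_2$. Hence it is an isomorphism on all later pages in the stated range. ∎

For a simplicial group $H$ and a pointed space $X$, let $H\otimes X$ be, in each degree, the free product of copies of $H$ indexed by the simplices of $X$ other than the base point. Put $C^n=\Delta^n/\operatorname{sk}_0\Delta^n$. The cosimplicial space $Y\wedge C^\bullet$ is the one underlying the desuspension spectral sequence of Barratt and Hopkins; see [Go2].

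**Lemma 6.2.** *For connected $Y$, there is a natural zigzag of $\mathbf E$-equivalences between $\operatorname{Cob}^\bullet Y$ and $GY\otimes C^\bullet$.*

*Proof.* Let $\Pi^n=\pi_1C^n$, the free group on the edges $u_i=(i-1,i)$. Then $C^n\to B\Pi^n$ is a weak equivalence. The natural map $BH\wedge X\to B(H\otimes X)$ is also a weak equivalence, since the classifying space of a free product of discrete groups is the wedge of their classifying spaces. So both $GY\otimes C^\bullet$ and $\Pi^\bullet\otimes Y$ are joined to $\Omega(Y\wedge C^\bullet)$ by natural zigzags of termwise weak equivalences.

We have $\Pi^n\otimes Y=F[\bigvee_nY]$. Write $y_{(i)}$ for $y$ in the $i$-th summand. An operator $\alpha$ sends $y_{(i)}$ to $\prod_{\alpha(i-1)<l\le\alpha(i)}y_{(l)}$. So the monoids $J^n=J[\bigvee_nY]$ form a cosimplicial subobject. Its inclusion is a termwise weak equivalence because $Y$ is connected. The formula
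$$\kappa(y^1,\dots,y^n)=y^1_{(1)}\cdots y^n_{(n)}$$
defines a cosimplicial map $\kappa:\operatorname{Cob}^\bullet Y\to J^\bullet$. It remains to prove that $\kappa$ is an $\mathbf E$-equivalence.

Regard $\Sigma^\infty Y$ as the kernel of the augmentation of $\Sigma^\infty_+Y$. Multiplication gives the James splitting
$$\Sigma^\infty_+J^n\simeq\bigvee_{k\ge0}\ \bigvee_{1\le i_1,\dots,i_k\le n}\Sigma^\infty Y^{\wedge k}.$$
This wedge is also a product, since $Y^{\wedge k}$ is $(k-1)$-connected. The map $\kappa$ identifies $\Sigma_+^\infty Y^{\times n}$ with the summands having $i_1<\dots<i_k$. Let $D^n$ be the quotient by these summands. It suffices to show that the complex $N^*D^\bullet$ is acyclic for every spectrum $N$.

The cosimplicial operators are ring maps. On a generating summand they are sums of inclusions and iterated reduced diagonals. Hence they do not decrease $k$. On $D^\bullet$, the part preserving $k$ is
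$$\Sigma^\infty Y^{\wedge k}\otimes(Q^{\otimes k}/U_k).$$
Here $Q^\bullet$ is the abelianization of $\Pi^\bullet$, and $U_k$ is spanned by the tensors $u_{i_1}\otimes\dots\otimes u_{i_k}$ with $i_1<\dots<i_k$.

The normalization of $Q$ is $\mathbb Z$ in degree $1$. The normalization of $U_k$ is $\mathbb Z$ in degree $k$, generated by $u_1\otimes\dots\otimes u_k$. This tensor is the Alexander–Whitney product of the generators, so it generates $H^*(Q^{\otimes k})$. Thus $Q^{\otimes k}/U_k$ is an acyclic complex of free abelian groups, and is contractible.

Choose contractions for all $k$. They define maps $h:D^n\to D^{n-1}$ such that $dh+hd$ is the identity plus terms increasing $k$. By connectivity, this map is a homology isomorphism, and hence an equivalence. So $N^*D^\bullet$ has a null-homotopic automorphism, and is acyclic. ∎

If $GY$ has a coretraction, then $GY\otimes C^\bullet$ is a cosimplicial simplicial object in the category of Definition 3.3. We can therefore apply the functors $\mathcal A_i$ to it.

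**Theorem 6.3.** *Let $Y$ be a simply connected co-H-space, $\mathbf E$ a $p$-local ring spectrum, and $T\cong A_1\otimes\dots\otimes A_m$ a natural coalgebra decomposition over $\mathbf k$. The unstable Adams spectral sequence of $Y$ based on $\mathbf E$ splits, compatibly with differentials, as*
$$E_r^{s,t}(Y)\cong\bigoplus_{i=1}^mE_r^{s+1,t}\big(\mathcal A_i(GY\otimes C^\bullet)\big)\qquad(r\ge2,\ t-s\ge2).$$
*The space $\Omega Y^\wedge_{\mathbf E}$ is weakly equivalent to the product of the corresponding total spaces. For $q\ge2$, the completion map sends the summand $\pi_{q-1}\mathcal A_i(GY)$ of $\pi_qY\otimes R$ into the homotopy of the $i$-th factor. For $Y=\Sigma X$, the splitting is natural in $X$.*

*Proof.* Put $G=GY$. Each $G\otimes C^n$ is a connected free simplicial group. So $G\otimes C^\bullet\to\widehat{G\otimes C^\bullet}$ is a termwise $p$-localization, and hence an $\mathbf E$-equivalence. By Theorem 4.1, its target is isomorphic to $\prod_i\mathcal A_i(G\otimes C^\bullet)$ as a cosimplicial space. Lemmas 6.1 and 6.2 now give the decompositions of the spectral sequence and of $\Omega Y^\wedge_{\mathbf E}$, together with their naturality.

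It remains to compare homotopy groups. Each simplex of $\Delta^n$ determines a homomorphism from $G$ to $G\otimes C^n$ in its degree, commuting with coretractions. These homomorphisms define a map $\chi:G\to\operatorname{Tot}(G\otimes C^\bullet)$. Its extension $\hat G\to\operatorname{Tot}\widehat{G\otimes C^\bullet}$ commutes with every $\varepsilon_i$, so it respects the product decompositions. We show that $\chi$ induces the completion map on homotopy groups, up to sign.

Let $Z^\bullet$ be a Reedy fibrant model of $G\otimes C^\bullet$. For an arbitrary reduced $Y$, there are two natural homomorphisms
$$\pi_qY\to\pi_{q-1}\operatorname{Tot}Z^\bullet.$$
One comes from $\chi$. The other comes from $\kappa$ and the identity $\operatorname{Tot}\operatorname{Cob}^\bullet Y=\Omega Y$ for fibrant $Y$. The second induces the completion map, by the proof of Lemma 6.1. By naturality, it suffices to compare the two for $Y=S^q$.

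In that case $Z^s\simeq\Omega\bigvee_sS^{q+1}$, and each codegeneracy collapses one sphere. By Hilton's theorem, the normalized part of $\pi_tZ^s$ vanishes for $t<sq$. So the fibre of $\operatorname{Tot}_s\to\operatorname{Tot}_{s-1}$ has no homotopy below degree $s(q-1)$. Consequently $\pi_{q-1}\operatorname{Tot}Z^\bullet$ injects into
$$\pi_{q-1}\operatorname{Tot}_1Z^\bullet=\pi_{q-1}\Omega^2S^{q+1}=\mathbb Z.$$
The two maps to $\operatorname{Tot}_1$ are $G\to\Omega(G\otimes S^1)$ and $\Omega S^q\to\Omega F[S^q]$. Both induce isomorphisms on $\pi_{q-1}$, by the Hurewicz theorem. Hence the two homomorphisms agree up to sign. ∎
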